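# On Quantitative Logical Relations for Rounded Arithmetic: Black Boxes and Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demmel, Dumitriu and Holtz asked for a procedure deciding whether a polynomial can be evaluated with small relative error from a given library of rounded operations. They also conjectured that branching increases the class of polynomials that can be so evaluated. We study both questions through a quantitative semantics whose compositional error bounds are exact up to constant factors. For every finite library with algebraic coefficients, we obtain a decision procedure over the complex numbers, and over the reals for programs without branching. We then prove the conjecture in a strong form: no library of bounded arity can replace branching, or even bound the number of cases needed, already for quartics.

## 1 Introduction

Numerical programs replace each exact operation by an approximate one. In the traditional model of rounding [7], the result of an operation is multiplied by an unknown factor close to 1. This harmless-looking change has drastic effects: no algorithm built from rounded sums and products computes $x+y+z$ with small relative error on all inputs [2].

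The usual remedy is to add a library of *black boxes*, such as fused multiply-add or small determinants, each of which commits a single rounding error. This raises the question of what a given library can do. Demmel, Dumitriu and Holtz [2] (see also the survey [3]) set the goal of a decision procedure which either produces an accurate algorithm for a polynomial or proves that there is none. They found one for homogeneous integer polynomials on $\mathbb C^n$, using only sums and products. For general libraries they gave a necessary condition, and sufficient conditions in special cases over $\mathbb C$. They also conjectured that comparisons and branching strictly enlarge the class of accurately evaluable polynomials [2, §2.4].

The difficulty is that both questions quantify over all programs, of any size. Error analysis usually bounds the error of one program from above, and a poor upper bound rules nothing out.

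In this paper we address this difficulty with a compositional error semantics, which resembles the *quantitative logical relations* (QLR) of Pistone [1]. There, distances between programs may be functions, and each program comes with a *derivative* that propagates them compositionally. In general such derivatives only over-approximate the true error. We show that in rounded arithmetic they also bound it from below (Theorem 4.4). This turns accuracy into a property of the semantics.

Our first contribution is a decision procedure for arbitrary finite libraries with algebraic coefficients (Theorem 5.1). On $\mathbb C^n$ it covers all algorithms, and so settles the complex black-box problem. On $\mathbb R^n$ it covers all algorithms without branching. Over $\mathbb C^n$ we also describe the evaluable polynomials explicitly (Theorem 5.6).

Our second contribution is a proof of the branching conjecture (Theorem 6.2). For each prime $q$ we give a quartic that sums and products evaluate accurately in $q+1$ cases. With any library of arity at most $k$, it needs at least $(q+1)/(2k(k-1))$ cases.

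Finally, we show that accuracy can be exponentially expensive. A natural determinant has polynomial-size programs, but all its accurate programs without branching or division have exponential size (Corollary 6.4).

**Outline.** Section 2 explains the approach informally and Section 3 recalls the model. Section 4 introduces the semantics and proves that it is exact. Section 5 contains the decision procedure, and Section 6 the lower bounds.

## 2 Accuracy as a Program Distance

### 2.1 From Rounding Errors to Quantitative Logical Relations

A QLR is a set $X$ with a function $a:X\times X\to Q$, where $Q$ is a quantale, that is, a complete lattice with a compatible addition. No metric axiom is required. Our semantics resembles that of [1] in three ways.

First, the distance between two functions is itself a function of the input. We need this because the error of a program at $x$ must be compared with $|p(x)|$, which may be arbitrarily small.

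Second, a program may be at non-zero distance from itself, and a *Fundamental Lemma* bounds this self-distance by a compositional derivative. For us, the self-distance measures how far apart two runs on the same input can be.

Third, distances can be computed in a quantale where $\alpha+\alpha=\alpha$, and only afterwards be turned into numbers by a *valuation*. Accuracy is insensitive to constant factors in the error, so such an idempotent quantale loses nothing.

### 2.2 Why Derivatives Become Exact

The chain rule of [1] is only an inequality, because errors may cancel. In exact arithmetic an error in $w$ disappears from $(u+w)-w$, and a compositional analysis cannot see this.

With rounding, the same expression becomes $((u+w)t_1-w)t_2$ with $t_1,t_2$ close to 1. The term $w(t_1-1)t_2$ survives. In general, of two distinct intermediate results, the later one carries a rounding factor that does not occur in the earlier one. Errors can therefore cancel identically only inside a single operation, and those cancellations can be listed in advance.

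### 2.3 From Distances to Decisions

Derivatives will take as values finite sets of polynomials. For a program that is accurate on the whole space, these polynomials have bounded degree, so only finitely many sets can occur. By idempotence, the exact results of the programs whose error is bounded by a given set form a group. It remains to decide membership in finitely many groups defined by mutual recursion, which we do one prime at a time.

## 3 Rounded Arithmetic

We recall the model of [2, §2]. Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $x=(x_1,\dots,x_n)$ be the exact input.

### 3.1 Libraries and Algorithms

**Definition 3.1.** A *library* $\mathcal B$ is a set of polynomials over $\mathbb K$ containing $a+b$ and $ab$. It has *arity at most $k$* if each of its members has at most $k$ variables. The *classical* library is $\{a+b,\ ab\}$.

An *operand* is $0$, an input $\pm x_i$, or the result of an earlier operation with either sign. Thus negation is exact. The $j$-th *operation* applies a member of $\mathcal B$ to operands and multiplies the result by its own factor $t_j\in\mathbb K$. We write $T_\varepsilon$ for the set of vectors $t$ with $|t_j-1|\le\varepsilon$ for all $j$.

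**Definition 3.2.** An *algorithm* is a finite tree of operations and tests, each leaf of which returns an operand. A test compares two operands exactly, by $<,=,>$ over $\mathbb R$ and by $=$ over $\mathbb C$. A *program* is an algorithm without tests.

An algorithm is *accurate* for a polynomial $p$ on $D\subseteq\mathbb K^n$ if for each $\eta\in(0,1)$ there is $\varepsilon\in(0,1)$ such that
$$|\mathrm{output}(x,t)-p(x)|\le\eta\,|p(x)|\qquad\text{for all }x\in D,\ t\in T_\varepsilon .$$

Appending the operation "add $0$" preserves accuracy, so we assume that each leaf returns the result of an operation. The operations on which this result depends form a program. The distinct programs obtained in this way from the leaves are the *cases* of the algorithm.

### 3.2 Instances

**Definition 3.3.** An *instance* of $\mathcal B$ is a polynomial
$$r(x;u_1,\dots,u_s)=\sum_\beta r_\beta(x)\,u^\beta$$
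obtained from a member of $\mathcal B$ by replacing each variable with one of $0,\pm x_i,\pm u_j$. The non-zero polynomials $r_\beta$ are the *components* of $\mathcal B$.

A finite library has finitely many instances, up to renaming and deleting unused $u_j$. If $\mathcal B$ has arity at most $k$, each component involves at most $k$ inputs.

By using one variable $u_i$ for all occurrences of the same earlier result, we can write any program $P$ as a list
$$v_j=t_j\cdot r_j(x;v_{j_1},\dots,v_{j_s}),\qquad j_1<\dots<j_s<j, \tag{1}$$
where the $r_j$ are instances. It is essential that the indices $j_i$ are distinct. Each $v_j$ is a polynomial in $x$ and $t_1,\dots,t_j$. We write $\llbracket P\rrbracket$ for the last one, and $\mathsf{val}(P)=\llbracket P\rrbracket(x,1,\dots,1)$ for the *exact value* of $P$.

**Example 3.1.** The components of the classical library are, up to scalars, $1$, $x_i$, $x_i\pm x_j$ and $x_ix_j$. Fused multiply-add, $a+bc$, contributes $x_i\pm x_jx_k$. Through the instances $u\pm x_ju$, it also contributes $1\pm x_j$.

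## 4 A Quantitative Semantics of Rounding

In this section we attach to each program a compositional description of its error, and we prove that this description is exact.

### 4.1 Magnitudes and Derivatives

Fix a monomial order. For $g\ne0$ in $\mathbb K[x]$, let $\hat g$ be $g$ divided by its leading coefficient, and let $\Pi$ be the set of all such *monic* polynomials. The subsets of $\Pi$, with union as addition, form an idempotent quantale.

**Definition 4.1.** A *magnitude* is a finite set $\mathfrak m\subseteq\Pi$. Its *valuation* is the function
$$\mathcal F(\mathfrak m)(x)=\max_{m\in\mathfrak m}|m(x)|,\qquad\text{with }\mathcal F(\emptyset)=0 .$$
We let $\mathfrak m\mathfrak n=\{mm'\mid m\in\mathfrak m,\ m'\in\mathfrak n\}$ and $\mathfrak m^0=\{1\}$.

The valuation sends unions to maxima and products to products.

**Definition 4.2.** The *derivative* of an instance $r$ is the monotone map
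$$\mathsf Dr(\mathfrak m_1,\dots,\mathfrak m_s)=\bigcup_{r_\beta\neq0}\{\hat r_\beta\}\,\mathfrak m_1^{\beta_1}\cdots\mathfrak m_s^{\beta_s}.$$
For a program (1) we set $\mathsf{mag}(v_j)=\mathsf Dr_j(\mathsf{mag}(v_{j_1}),\dots,\mathsf{mag}(v_{j_s}))$. The magnitude $\mathsf{mag}(P)$ is that of the last operation.

**Lemma 4.1.** *Let $F\subseteq\mathbb K$ be a field containing the coefficients of $\mathcal B$.*

1. *Each element of $\mathsf{mag}(v_j)$ is a product of polynomials $\hat c$, with $c$ a component.*
2. *$v_j$ is a combination of the elements of $\mathsf{mag}(v_j)$ with coefficients in $F[t]$.*
3. *Operation $j$ can be rewritten, with the same result and magnitude, so that each of its arguments $v_{j_i}$ has a non-empty magnitude and satisfies $\{g\}\,\mathsf{mag}(v_{j_i})\subseteq\mathsf{mag}(v_j)$ for some $g\in\Pi$.*

*Proof.* Points 1 and 2 follow by induction on $j$.

For point 3, arguments with empty magnitude are zero by point 2. Substitute $0$ for them in $r_j$, and delete the variables that no longer occur. The result is an instance, and the terms removed contributed nothing to the result or to the magnitude. For a remaining variable $u_i$, choose $\beta$ with $r_\beta\ne0$ and $\beta_i\ge1$. In the corresponding product of Definition 4.2, fix an element of each factor except one copy of $\mathfrak m_i$. The product of these elements is $g$. ∎

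### 4.2 The Fundamental Lemma and Its Converse

For a polynomial $g$ in $t$, let $\|g\|$ be the largest modulus of its coefficients. We write $A\asymp B$ when $A\le CB$ and $B\le CA$ for some constant $C$.

**Lemma 4.2.** *Consider polynomials of bounded degree in a fixed number of variables $t$.*

1. *$\|gh\|\asymp\|g\|\,\|h\|$.*
2. *For all $\varepsilon,\nu>0$ there is $C$ such that $\|g\|\le C\sup_S|g|$ for every $g$ and every $S\subseteq T_\varepsilon$ of Lebesgue measure at least $\nu$.*

*Proof.* For point 1, the function $\|gh\|$ is continuous and positive on the compact set $\|g\|=\|h\|=1$.

If point 2 fails, there are $g_i$ of norm 1 and sets $S_i$ of measure at least $\nu$ with $\sup_{S_i}|g_i|\to0$. A subsequence converges uniformly on $T_\varepsilon$ to a polynomial $g\ne0$. Then $\{t\in T_\varepsilon: |g(t)|\le\gamma\}$ has measure at least $\nu$ for every $\gamma>0$. So the zero set of $g$ has positive measure, which is impossible. ∎

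**Proposition 4.3.** *For every program $P$,*
$$\|\llbracket P\rrbracket(x,\cdot)\|\asymp\mathcal F(\mathsf{mag}(P))(x),$$
*with constants independent of $x\in\mathbb K^n$.*

*Proof.* Fix $x$, and view each $v_j$ as a polynomial in $t$. We claim that for $j_1<\dots<j_s$, and for every $g=\sum_\beta g_\beta u^\beta\in\mathbb K[u_1,\dots,u_s]$ of degree at most $e$,
$$\|g(v_{j_1},\dots,v_{j_s})\|\asymp\max_\beta|g_\beta|\prod_i\|v_{j_i}\|^{\beta_i}, \tag{2}$$
with constants depending only on $P$ and $e$.

We argue by induction on $s$, the case $s=0$ being clear. Write $g=\sum_b g^{(b)}(u_1,\dots,u_{s-1})\,u_s^b$ and $v_{j_s}=t_{j_s}w$. The variable $t_{j_s}$ occurs neither in $w$ nor in $v_{j_1},\dots,v_{j_{s-1}}$. Hence the summands for different $b$ share no monomial in $t$. By Lemma 4.2(1),
$$\|g(v_{j_1},\dots,v_{j_s})\|=\max_b\|g^{(b)}(v_{j_1},\dots,v_{j_{s-1}})\,w^b\|\asymp\max_b\|g^{(b)}(v_{j_1},\dots,v_{j_{s-1}})\|\,\|v_{j_s}\|^b .$$
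The induction hypothesis now gives (2).

Apply (2) to $g=r_j(x;\cdot)$. Multiplication by $t_j$ preserves the norm, so
$$\|v_j\|\asymp\max_\beta|(r_j)_\beta(x)|\prod_i\|v_{j_i}\|^{\beta_i}.$$
Up to constants, this is the recursion satisfied by $\mathcal F(\mathsf{mag}(v_j))(x)$. We conclude by induction on $j$. ∎

Programs form a QLR with values in the quantale of functions $\mathbb K^n\to[0,\infty]$, by setting
$$a_\varepsilon(P,P')(x)=\sup_{t,t'\in T_\varepsilon}|\llbracket P\rrbracket(x,t)-\llbracket P'\rrbracket(x,t')| .$$
The upper bound below is the Fundamental Lemma for this QLR. The lower bound is its converse.

**Theorem 4.4 (Exactness).** *For every program $P$ there is $C$, and for every $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$, such that*
$$c_\varepsilon\,\mathcal F(\mathsf{mag}(P))\ \le\ a_\varepsilon(P,P)\ \le\ C\varepsilon\,\mathcal F(\mathsf{mag}(P)).$$

*Proof.* Let $g=\llbracket P\rrbracket(x,\cdot)$. Its degree is bounded, so it varies by at most a constant times $\varepsilon\|g\|$ on $T_\varepsilon$.

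Conversely, $g$ is divisible by the last rounding factor and therefore has no constant term. Hence $\|g-g(1,\dots,1)\|\ge\|g\|$. By Lemma 4.2(2), $\|g\|$ is at most a constant times $a_\varepsilon(P,P)(x)$.

Both bounds now follow from Proposition 4.3. ∎

We say that $m$ is *dominated* by $p$ on $D$ if $|m|\le C|p|$ on $D$ for some $C$.

**Corollary 4.5.** *A program $P$ is accurate for $p$ on $D$ if and only if $\mathsf{val}(P)=p$ on $D$ and every element of $\mathsf{mag}(P)$ is dominated by $p$ on $D$. In that case its relative error is $O(\varepsilon)$.*

*Proof.* Suppose $P$ is accurate. Taking $t=(1,\dots,1)$ and $\eta\to0$ gives $\mathsf{val}(P)=p$ on $D$. Taking $\eta=1/2$ gives $a_\varepsilon(P,P)\le|p|$ on $D$ for some $\varepsilon$, and the lower bound of Theorem 4.4 yields domination. The converse and the error estimate follow from the upper bound. ∎

**Example 4.1.** The running example of [2] is the Motzkin polynomial $M=z^6+x^2y^2(x^2+y^2-3z^2)$, which is treated there by a case analysis. We show that no classical program is accurate for $M$ on $\mathbb R^3$.

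Otherwise $M$ dominates a product $m$ of the forms $x,y,z,x\pm y,x\pm z,y\pm z$. By homogeneity, $m$ has six factors. The polynomial $M$ vanishes to order two at the four points $(\pm1,\pm1,1)$, so $m$ does too. Each binomial vanishes at exactly two of these points, and $x,y,z$ vanish at none. Hence at least four factors of $m$ are binomials.

Next, $M=O(s^6)$ along both $(1,s^3,s)$ and $(s^3,1,s)$ as $s\to0$. The orders of $m$ along these two curves must therefore add up to at least 12. A variable contributes at most 3 to this sum, and a binomial at most 1. The sum is thus at most $2\cdot3+4=10$, a contradiction.

## 5 Decidability

Call $D\subseteq\mathbb K^n$ *wide* if it contains a non-empty open set that is stable under multiplication by positive reals. The whole space and the positive orthant are examples. We identify $\mathbb C^n$ with $\mathbb R^{2n}$ when speaking of semialgebraic sets.

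**Theorem 5.1.** *There is a procedure which takes a finite library $\mathcal B$ and a polynomial $p$, both with algebraic coefficients, and a wide semialgebraic set $D\subseteq\mathbb K^n$ defined over $\mathbb Q$. It decides whether some program is accurate for $p$ on $D$, and returns one if so.*

*If $\mathbb K=\mathbb C$ and $D$ is open, in particular if $D=\mathbb C^n$, the same procedure decides whether any algorithm is accurate for $p$ on $D$.*

### 5.1 A Finite System of Groups

The case $p=0$ is trivial, so let $p\ne0$ have degree $d$. Let $F$ be the number field generated by the coefficients of $\mathcal B$ and $p$. Let $\Pi_d$ be the set of products of degree at most $d$ of polynomials $\hat c$, with $c$ a component. This set is finite.

For $\mathfrak m\subseteq\Pi_d$, let $E(\mathfrak m)$ be the $F$-linear span of $\mathfrak m$, and let
$$V(\mathfrak m)=\{\mathsf{val}(P)\mid\mathsf{mag}(P)\subseteq\mathfrak m\}.$$
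By Lemma 4.1(2), $V(\mathfrak m)\subseteq E(\mathfrak m)$. Finally, let $\mathfrak m_p$ be the set of elements of $\Pi_d$ dominated by $p$ on $D$.

**Lemma 5.2.** *Some program is accurate for $p$ on $D$ if and only if $p\in V(\mathfrak m_p)$.*

*Proof.* Let $m\ne0$ be dominated by $p$. Since $D$ is wide, it contains a ray on which the top-degree part of $m$ does not vanish. Going to infinity along this ray gives $\deg m\le d$. Moreover $D$ has interior points, so polynomials that agree on $D$ are equal. The claim now follows from Corollary 4.5 and Lemma 4.1(1). ∎

Call a family of additive subgroups $W(\mathfrak m)\subseteq E(\mathfrak m)$, indexed by $\mathfrak m\subseteq\Pi_d$, *closed* if for every instance $r$,
$$\mathsf Dr(\mathfrak m_1,\dots,\mathfrak m_s)\subseteq\mathfrak m\quad\Longrightarrow\quad r\big(x;W(\mathfrak m_1),\dots,W(\mathfrak m_s)\big)\subseteq W(\mathfrak m). \tag{3}$$

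**Lemma 5.3.** *$V$ is the least closed family.*

*Proof.* Take disjoint copies of programs $P_i$ with $\mathsf{mag}(P_i)\subseteq\mathfrak m_i$, and apply $r$ to their results. Since $\mathsf Dr$ is monotone, this shows that $V$ satisfies (3).

The program $0+0$ shows that $0\in V(\mathfrak m)$. The derivative of the instance $u_1-u_2$ sends $(\mathfrak m,\mathfrak m)$ to $\mathfrak m\cup\mathfrak m=\mathfrak m$. So each $V(\mathfrak m)$ is a group.

Now let $W$ be closed, and consider a program (1). We show by induction on $j$ that $\mathsf{mag}(v_j)\subseteq\mathfrak m\subseteq\Pi_d$ implies $\mathsf{val}(v_j)\in W(\mathfrak m)$. Rewrite operation $j$ as in Lemma 4.1(3). Each element of $\mathsf{mag}(v_{j_i})$ then divides an element of $\mathsf{mag}(v_j)$, so it lies in $\Pi_d$. By the induction hypothesis, $\mathsf{val}(v_{j_i})\in W(\mathsf{mag}(v_{j_i}))$. We conclude by (3). ∎

### 5.2 Deciding Membership

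The groups $V(\mathfrak m)$ need not be finitely generated. For instance, the library may contain multiplication by $1/2$. We therefore cannot compute them by saturation, and we certify non-membership $\ell$-adically instead. We use two classical results, for $\ell$ a prime.

- A countably generated torsion-free $\mathbb Z_\ell$-module is the direct sum of a divisible module and a free module [11].
- The first-order theory of the valued field $\mathbb Q_\ell$ has a complete recursive axiomatization, uniformly in $\ell$ [12]. It is therefore decidable uniformly in $\ell$.

**Lemma 5.4.** *Let $E_1,\dots,E_N$ be spaces of the form $\mathbb Q^{d_i}$. Suppose we are given finitely many polynomial maps $E_{i_1}\times\dots\times E_{i_s}\to E_i$ with rational coefficients, where $s\ge0$. Let $(V_i)$ be the least family of subgroups $V_i\subseteq E_i$ stable under these maps. Given these data and $v\in E_1$, it is decidable whether $v\in V_1$.*

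*Proof.* The elements of $V_1$ can be enumerated, so it suffices to show that non-membership is semi-decidable.

An *$\ell$-adic certificate* is a family of sets
$$L_i=\{A_ia+B_ib\mid a\in\mathbb Q_\ell^{d_i},\ b\in\mathbb Z_\ell^{d_i}\},$$
with $A_i,B_i$ square matrices over $\mathbb Q_\ell$, such that $(L_i)$ is stable under the given maps and $v\notin L_1$. The existence of an $\ell$-adic certificate is a first-order statement about $\mathbb Q_\ell$, so we can test it for each prime in turn. We claim that a certificate exists for some $\ell$ exactly when $v\notin V_1$.

If a certificate exists, the groups $L_i\cap E_i$ form a stable family. They contain the $V_i$, so $v\notin V_1$.

Conversely, suppose $v\notin V_1$. The class of $v$ generates a non-zero cyclic subgroup $G$ of $E_1/V_1$. Choose $\ell$ with $G\otimes\mathbb Z_\ell\ne0$. Let $L_i$ be the $\mathbb Z_\ell$-span of $V_i$ in $\mathbb Q_\ell^{d_i}$. Since $\mathbb Z_\ell$ is flat over $\mathbb Z$, the module $G\otimes\mathbb Z_\ell$ embeds in
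$$(E_1/V_1)\otimes\mathbb Z_\ell=\mathbb Q_\ell^{d_1}/L_1 .$$
Hence $v\notin L_1$.

By the first result quoted above, each $L_i$ is the sum of a $\mathbb Q_\ell$-subspace and a free $\mathbb Z_\ell$-module, necessarily of finite rank. So $L_i$ has the required form and is topologically closed. Also $V_i$ is dense in $L_i$, because $\mathbb Z$ is dense in $\mathbb Z_\ell$. Polynomial maps are continuous, so the stability of $(V_i)$ passes to $(L_i)$. ∎

### 5.3 Complex Algorithms

Branching is useless over $\mathbb C$, as already observed in [2]. We include the short argument.

**Lemma 5.5.** *If an algorithm is accurate for $p$ on a non-empty open set $D\subseteq\mathbb C^n$, then so is one of its cases.*

*Proof.* At each test, the difference of the two operands is a polynomial in $(x,t)$. Follow the branch "equal" if this polynomial is zero, and the other branch otherwise. This path is taken by all $(x,t)$ outside the zero set of a non-zero polynomial, hence on a dense subset of $D\times T_\varepsilon$. For the case at its end, the inequality of Definition 3.2 extends to all of $D\times T_\varepsilon$ by continuity. ∎

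*Proof of Theorem 5.1.* Domination is a first-order property over the reals, so $\mathfrak m_p$ is computable by Tarski's theorem [13]. If $p\notin E(\mathfrak m_p)$, the answer is negative by Lemma 5.2.

Otherwise, choose a $\mathbb Q$-basis of each $E(\mathfrak m)$. Whenever $\mathsf Dr(\mathfrak m_1,\dots,\mathfrak m_s)\subseteq\mathfrak m$, the instance $r$ defines a polynomial map $\prod_iE(\mathfrak m_i)\to E(\mathfrak m)$ with rational coefficients in these bases. There are finitely many such maps. By Lemmas 5.3 and 5.4 we can decide whether $p\in V(\mathfrak m_p)$, and by Lemma 5.2 this is the question asked.

In the positive case, enumerate programs until one has exact value $p$ and magnitude contained in $\mathfrak m_p$. The last assertion of the theorem follows from Lemma 5.5. ∎

On $\mathbb C^n$ the answer has a simple form, valid even for infinite libraries with arbitrary coefficients. Let $\mathcal A(\mathcal B)\subseteq\Pi$ be the least set closed under the following rule, for all instances $r$ and all $s\ge0$:
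$$m_1,\dots,m_s\in\mathcal A(\mathcal B)\ \text{ and }\ \mathsf Dr(\{m_1\},\dots,\{m_s\})=\{m\}\quad\Longrightarrow\quad m\in\mathcal A(\mathcal B).$$

**Theorem 5.6.** *Let $p\ne0$. Some non-zero scalar multiple of $p$ has an accurate algorithm on $\mathbb C^n$ if and only if $\hat p\in\mathcal A(\mathcal B)$.*

*Proof.* Suppose there is such an algorithm. By Lemma 5.5 we may take it to be a program $P$. If $m$ is dominated by $p$, then $m/p$ extends to a bounded entire function, which is constant by Liouville's theorem. Corollary 4.5 thus gives $\mathsf{mag}(P)=\{\hat p\}$.

By Lemma 4.1(3), an operation whose magnitude is a singleton can be rewritten so that the magnitudes of its arguments are singletons. By induction on the operations, $\hat p\in\mathcal A(\mathcal B)$.

Conversely, we show by induction on the rule that each $m\in\mathcal A(\mathcal B)$ has a program with magnitude $\{m\}$ and exact value $cm$ for some $c\ne0$. Suppose the $m_i$ have such programs, with values $c_im_i$. Adding up $n_i\ge1$ disjoint copies gives the value $n_ic_im_i$ and keeps the magnitude $\{m_i\}$. Applying $r$ then gives magnitude $\{m\}$ and exact value
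$$m\cdot\sum_\beta\mathrm{lc}(r_\beta)\prod_i(n_ic_i)^{\beta_i},$$
where $\mathrm{lc}$ is the leading coefficient. The sum is a non-zero polynomial in the $n_i$, so it is non-zero for some choice of them. The resulting program is accurate by Corollary 4.5. ∎

**Example 5.1.** For the classical library we recover the products of the forms $x_i$ and $x_i\pm x_j$, as in [2].

Now add fused multiply-add. Up to a scalar, the non-zero polynomials evaluable on $\mathbb C^n$ are exactly the products of factors
$$x_i,\qquad x_i\pm x_j,\qquad x_i\pm x_jx_k,\qquad 1\pm x_j$$
with at least one factor not of the last kind. Indeed, every element of $\mathcal A(\mathcal B)$ is a product of the components in Example 3.1, and every exact value vanishes at the origin. Conversely, a factor of the first three kinds takes one operation, and the instances $u_1u_2$ and $u\pm x_ju$ supply the remaining factors.

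## 6 Lower Bounds

In this section $\mathbb K=\mathbb R$. We use the exactness of the semantics to bound from below the number of cases, and then the number of operations.

### 6.1 The Power of Branching

Tests on rounded values make the path of an algorithm depend on the rounding errors. The next lemma deals with this dependence.

**Lemma 6.1.** *If an algorithm is accurate for $p$ on $D$, there is $C$ such that for each $x\in D$ some case $P$ satisfies*
$$C^{-1}|p(x)|\le\mathcal F(\mathsf{mag}(P))(x)\le C|p(x)| .$$

*Proof.* Take the $\varepsilon$ given by $\eta=1/2$. For fixed $x$, the leaves partition $T_\varepsilon$ into semialgebraic sets. One of them, say $S$, has measure at least that of $T_\varepsilon$ divided by the number of leaves. The corresponding case $P$ satisfies $\frac12|p(x)|\le|\llbracket P\rrbracket(x,t)|\le\frac32|p(x)|$ for $t\in S$.

By Lemma 4.2(2), and since $T_\varepsilon$ is bounded, $\|\llbracket P\rrbracket(x,\cdot)\|\asymp|p(x)|$ with constants independent of $x$. Apply Proposition 4.3. ∎

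Let $q$ be a prime, and index $q^2$ variables by the points of the affine plane $\mathbb F_q^2$. The plane has $q+1$ directions, each with $q$ parallel lines. For a line $L$ let $S_L=\sum_{i\in L}x_i$. For a direction $a$ define
$$N_a=\sum_{\{L,L'\}\text{ of direction }a}(S_L-S_{L'})^2,\qquad\text{and let}\qquad p_q=\sum_{\{a,b\},\ a\ne b}N_aN_b .$$
This is a homogeneous quartic with integer coefficients.

**Theorem 6.2.**

1. *The polynomial $p_q$ has an accurate algorithm on $\mathbb R^{q^2}$ over the classical library, with at most $q+1$ cases.*
2. *Over any library of arity at most $k$, every algorithm accurate for $p_q$ on $\mathbb R^{q^2}$ has at least $\dfrac{q+1}{2k(k-1)}$ cases.*

In particular $p_5$ has an accurate classical algorithm but no accurate classical program, which proves the conjecture of [2].

*Proof.* Let $F_a$ be the space of vectors that are constant along each line of direction $a$. Let $E_a$ be the orthogonal projection onto $F_a$, which averages along these lines, and let $E$ be the projection onto the constant vectors.

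Lines of different directions meet exactly once, so $E_aE_b=E$ for $a\ne b$. The maps $E_a-E$ are therefore mutually orthogonal projections of rank $q-1$. Counting dimensions, their sum is $I-E$. A direct computation gives $N_a=q^2|(E_a-E)x|^2$, where $|\cdot|$ is the Euclidean norm.

Put $N=\sum_aN_a$ and $R_a=N-N_a$. These are positive semidefinite quadratic forms. The kernel of $N$ consists of the constant vectors, and the kernel of $R_a$ is $F_a$. The polynomial $p_q$ is non-negative, vanishes on each $F_a$, and satisfies
$$p_q=\tfrac12\sum_aN_aR_a\ \ge\ \tfrac12\,N\min_aR_a. \tag{4}$$

*Point 1.* Fix a point $o$ of the plane. For each direction $a$, choose one representative on each line of that direction, taking $o$ on the line through $o$. Let $u^a$ list the differences $x_j-x_o$, for the representatives $j\ne o$. Let $w^a$ list the differences $x_i-x_j$, where $i$ is not a representative and $j$ represents its line.

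The polynomial $p_q$ is invariant under adding a constant vector. It is therefore a homogeneous quartic in $(u^a,w^a)$ with integer coefficients. Being non-negative, it vanishes together with its gradient on $F_a=\{w^a=0\}$. So each of its monomials has degree at least two in $w^a$.

Positive semidefinite forms with the same kernel are comparable. Hence $|w^a|^2\asymp R_a$ and $|u^a|^2+|w^a|^2\asymp N$.

The algorithm computes each $|w^a|^2$ as a sum of squares of differences of inputs, with relative error $O(\varepsilon)$. It selects a direction $a$ with least computed value, so that $R_a=O(\min_bR_b)$ for small $\varepsilon$. It then evaluates the expansion of $p_q$ in $(u^a,w^a)$ term by term, obtaining integer coefficients by repeated addition.

Each term is multiplied by a bounded number of rounding factors. The absolute error is thus
$$O(\varepsilon)\,|w^a|^2\big(|u^a|^2+|w^a|^2\big)=O(\varepsilon)\,N\min_bR_b,$$
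which is $O(\varepsilon)\,p_q$ by (4).

*Point 2.* Consider the finitely many polynomials $m$ that occur in the magnitudes of the cases. Write $m^\top$ for the top-degree part of $m$.

Fix a direction $a$. Choose $y\in F_a$ such that $m^\top(y)\ne0$ whenever $m^\top$ does not vanish identically on $F_a$. Choose $z$ at which $p_q$ and all the $m^\top$ are non-zero. For all small $\sigma>0$, these polynomials are also non-zero at $x_\sigma=y+\sigma z$.

For each such $\sigma$, some case $P$ satisfies the bounds of Lemma 6.1 at $\tau x_\sigma$ for arbitrarily large $\tau$. Since $p_q(\tau x_\sigma)=\tau^4p_q(x_\sigma)$, the largest degree in $\mathsf{mag}(P)$ is exactly 4. Moreover, every $m\in\mathsf{mag}(P)$ of degree 4 satisfies $|m^\top(x_\sigma)|\le C\,p_q(x_\sigma)$.

One case $P_a$ has these properties for arbitrarily small $\sigma$. As $p_q(y)=0$, each $m\in\mathsf{mag}(P_a)$ of degree 4 has $m^\top(y)=0$. By the choice of $y$, this $m^\top$ vanishes on $F_a$.

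It remains to count the directions $a$ for which $P_a$ is a given case $P$. Fix $m\in\mathsf{mag}(P)$ of degree 4. By Lemma 4.1(1), $m^\top$ is a product of at most four non-constant polynomials, each involving at most $k$ variables. If $P_a=P$, one of these factors vanishes on the linear space $F_a$.

Variables lying on distinct lines of direction $a$ take independent values on $F_a$. So two variables of that factor lie on a common line of direction $a$. Two points determine a single direction, so $P$ accounts for at most $4\binom k2=2k(k-1)$ of the $q+1$ directions. ∎

### 6.2 The Cost of Accuracy

For $g\ne0$ and $w\in\mathbb R^n$, let $\mathrm{trop}(g)(w)$ be the minimum of $w\cdot\alpha$ over the monomials $x^\alpha$ of $g$. A *tropical circuit* is built from the inputs $w_i$ and the constant $0$ by binary gates $\min$ and $+$.

**Proposition 6.3.** *Fix a finite library. If a program with $s$ operations is accurate for $p\ne0$ on the positive orthant, then $\mathrm{trop}(p)$ has a tropical circuit with $O(s)$ gates.*

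*Proof.* For a non-empty magnitude, let $\mathrm{trop}(\mathfrak m)=\min_{m\in\mathfrak m}\mathrm{trop}(m)$. This sends unions to minima and products to sums. Discard the operations with empty magnitude, using Lemma 4.1(3). Definition 4.2 then gives a tropical circuit for $\mathrm{trop}(\mathsf{mag}(P))$ with a bounded number of gates per operation.

By Corollary 4.5 and Lemma 4.1(2), $\mathcal F(\mathsf{mag}(P))\asymp|p|$ on the orthant. Fix $w$, and put $x_i=\xi_ie^{-\tau w_i}$ for a generic positive vector $\xi$. For $g=p$ and for each $g\in\mathsf{mag}(P)$, we have $|g(x)|\asymp e^{-\tau\,\mathrm{trop}(g)(w)}$ as $\tau\to\infty$. Hence $\mathrm{trop}(\mathsf{mag}(P))=\mathrm{trop}(p)$. ∎

Let $\Delta_n$ be the determinant of the $n\times n$ matrix with off-diagonal entries $-b_{ij}$ and row sums $b_{i0}$, viewed as a polynomial in the $b_{ij}$. For positive $b_{ij}$ this is the determinant of a diagonally dominant M-matrix.

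**Corollary 6.4.** *Over any fixed finite library, every program accurate for $\Delta_n$ on the positive orthant has $2^{\Omega(n)}$ operations.*

*Proof.* By the matrix-tree theorem, $\Delta_n$ is the sum, over the spanning trees of $\{0,\dots,n\}$ directed towards $0$, of the products of their edge variables. So $\mathrm{trop}(\Delta_n)$ is the minimum weight of such a tree. Jerrum and Snir [14] proved that tropical circuits for this function have $2^{\Omega(n)}$ gates. Apply Proposition 6.3. ∎

Accurate programs for $\Delta_n$ do exist, since its coefficients are positive. Without the accuracy requirement it has classical programs of polynomial size [16]. With division, it can be evaluated accurately in $O(n^3)$ operations [3].

## 7 Related Works

The model, the decision problem and the branching conjecture are due to Demmel, Dumitriu and Holtz [2], and are surveyed in [3]. Their necessary conditions are proved by tracing the zeros of the output back through the computation, using the independence of rounding errors. Proposition 4.3 rests on the same independence, but it controls the size of the output at every input, which is what makes our criterion both necessary and sufficient. For real programs, they also show that accuracy passes to suitable dominant terms of the polynomial.

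Our semantics is stated in the terminology of Pistone [1], with which it shares function-valued distances, non-zero self-distances bounded by compositional derivatives, and idempotent distances read through valuations. These notions build on the differential logical relations of Dal Lago, Gavazzo and Yoshimizu [4] and on the work of Geoffroy and Pistone [5]. Their metric structure is studied further in [6]. We use them only at first order, and we rely on no theorem of these papers. The new ingredient is the converse of the Fundamental Lemma.

Bounding rounding errors by evaluating an expression on absolute values is standard [7], and the upper bound in Theorem 4.4 is of this kind. The two parts of Lemma 4.2 are qualitative forms of classical inequalities of Gelfond and Remez. Compositional analyses of forward and backward error [9, 10] certify given programs, whereas our question is whether any suitable program exists.

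The idea that stability restricts the algebraic form of an algorithm, and hence its cost, goes back to Miller [8]. Fomin, Grigoriev and Koshevoy [15] combined the bound of [14] with elimination to show that division gives an exponential gain for subtraction-free circuits. Corollary 6.4 shows that the gap persists when subtraction and any finite set of polynomial black boxes are allowed, provided the result is accurate.

## 8 Conclusion

We have shown that the compositional error bounds of a QLR are exact for rounded arithmetic. This gives a decision procedure for black-box arithmetic over $\mathbb C$, and over $\mathbb R$ without branching. It also shows that real branching cannot be replaced by any library of bounded arity.

The procedure has two limits. It relies on the degree bound of Lemma 5.2, so it applies neither to bounded domains nor to real algorithms with tests, whose cases may be used only on bounded regions. We have also made no attempt to make it efficient. It would be interesting to determine its complexity, and to know whether the number of cases needed for polynomials of fixed degree can grow faster than any polynomial in the number of variables.
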